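\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\symdiff}{\mathbin{\triangle}}

\begin{document}

\title[The diameter of centrally symmetric fullerene graphs]{Bounding the diameter of centrally symmetric fullerene graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C12. Secondary 05C10, 52A40}
\keywords{fullerene graph, diameter, isodiametric inequality, pseudoline}

\begin{abstract}
We prove that every centrally symmetric fullerene graph on $n$ vertices has diameter at least $\sqrt{4n/3}-3$, and that this is best possible up to the additive constant.
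This answers the centrally symmetric case of a question of Knauer and Micek.
The proof combines the Gauss--Bonnet formula, an inequality of isoperimetric type for systems of closed curves, and a bisection lemma for shortest loops in the projective plane.
\end{abstract}

\maketitle

\section{Introduction}
Fullerene graphs, which model the carbon molecules of the same name, are $3$-connected cubic plane graphs in which every face is a pentagon or a hexagon.
Many of their invariants have been studied; see \cite{survey} for a survey.
One basic problem that is still open is to find the smallest diameter of a fullerene graph on $n$ vertices.
Andova, Do\v{s}li\'c, Krnc, Lu\v{z}ar and \v{S}krekovski \cite{adkls} showed that it is at least $\frac16\sqrt{24n-15}-\frac12$, which is about $0.816\sqrt n$.
Andova and \v{S}krekovski \cite{as} considered the fullerene graphs with full icosahedral symmetry, and conjectured the lower bound $\lfloor\sqrt{5n/3}\rfloor-1$.
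Nicodemos and Stehl\'ik \cite{ns} disproved this by showing that the so-called nanodiscs have diameter at most $\sqrt{4n/3}\approx1.155\sqrt n$; see \cite{silva} for later work on the conjecture.
Knauer and Micek then suggested that the nanodiscs may be optimal.
Since the dodecahedron has diameter $5<\sqrt{80/3}$, an additive constant has to be allowed.

\begin{question}[Knauer and Micek \cite{km}]\label{question}
Does every fullerene graph on $n$ vertices have diameter at least $\sqrt{4n/3}-O(1)$?
\end{question}

As pointed out in \cite{ns}, the problem resembles Alexandrov's conjecture \cite[p.~417]{alexandrov} that a convex surface of area $A$ and intrinsic diameter $D$ satisfies $A\leq\frac{\pi}{2}D^2$.
Stehl\'ik \cite{stehlik} recently proved that $A\leq\frac{2\pi}{3}D^2$, by an averaging argument that he first found for triangulations of maximum degree $6$.
Together with Lemma~\ref{dual} below, his inequality gives the lower bound $0.909\sqrt n-3$ for the diameter of a fullerene graph.
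However, even the constant $\pi/2$ would give only about $1.050\sqrt n$ in this way.

We call a $3$-connected plane graph \emph{centrally symmetric} if it has an automorphism $\iota$ of order $2$ that fixes no vertex, edge or face, and we call $\iota v$ the \emph{antipode} of $v$.
The centrally symmetric fullerene graphs are the double covers of the fullerenes in the projective plane \cite{deza}, and include those with full icosahedral symmetry.
We show that for this class the answer to Question~\ref{question} is yes.
We do not answer the question for the remaining fullerene graphs.

\begin{theorem}\label{main}
Every centrally symmetric fullerene graph on $n$ vertices has a vertex at distance at least
\[\sqrt{4n/3}-3\]
from its antipode.
On the other hand, for infinitely many $n$ there is a centrally symmetric fullerene graph on $n$ vertices of diameter at most $\sqrt{4n/3+16}$.
\end{theorem}

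The nanodiscs in \cite{ns} are not centrally symmetric, but the second statement needs only a small change to the construction and the argument given there.
For the first statement we pass to the surface $S$ obtained by making each face of the dual triangulation an equilateral triangle of side $1$.
We measure lengths on $S$ in the \emph{hexagonal norm}, whose unit ball in each triangle is the regular hexagon spanned by the edge vectors and their negatives.

\begin{theorem}\label{surface}
Let $S$ be the surface of a centrally symmetric fullerene graph on $n$ vertices.
If every point of $S$ can be joined to its antipode by a path of hexagonal length at most $D$, then
\[n\leq3D^2.\]
\end{theorem}

Nothing is assumed here about the distances between points that are not antipodal.
By a subdivision argument we can also allow smaller faces, as in \cite{km}.

\begin{corollary}\label{small}
Let $G$ be a centrally symmetric $3$-connected cubic plane graph on $n$ vertices in which every face has at most six edges.
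Then $G$ has a vertex at distance at least $\sqrt{4n/3}-3$ from its antipode.
\end{corollary}

Section~\ref{section:tools} describes the surface $S$ and the classical facts about it that we use.
The proofs follow in Section~\ref{section:proofs}.

\section{Fullerene graphs and flat surfaces}\label{section:tools}
Let $G$ be a fullerene graph on $n$ vertices.
We identify the vertices of $G$ with the triangles of its surface $S$, which has Euclidean area $A=\frac{\sqrt3}{4}n$.
By the Euler formula, $G$ has twelve pentagons.
They correspond to twelve \emph{cone points} of $S$, each of total angle $5\pi/3$, and $S$ is flat everywhere else.
At every other point there are six \emph{edge directions}, and this set of directions is preserved by parallel transport.
We denote the Euclidean norm by $|\cdot|$ and the hexagonal norm by $\|\cdot\|$, so that $|u|\leq\|u\|$.
Angles and curvatures are always Euclidean, and we fix an orientation of~$S$.

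\begin{lemma}\label{dual}
If two triangles are at distance $k$ in $G$, then any point of the first can be joined to any point of the second by a path of hexagonal length at most $(k+3)/2$.
\end{lemma}
\begin{proof}
A triangle has hexagonal diameter $1$, so we may assume that $k\geq1$.
A path of length $k$ in $G$ crosses $k$ edges of the triangulation.
The midpoints of consecutive ones are at distance $1/2$, and joining them in order gives a path of length at most $1+(k-1)/2+1$.
\end{proof}

Consider a disc in $S$ with $k$ cone points in its interior, whose boundary is piecewise smooth and avoids the cone points.
By the \emph{Gauss--Bonnet formula}, the total turning of the boundary, including the turning at the corners, is $2\pi-k\pi/3$.

Let $X$ be the six-fold covering of $S$ consisting of all pairs $(x,u)$ with $u$ an edge direction at $x$, completed over the cone points.
Going once around a cone point rotates $u$ by $\pi/3$.
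Thus $X$ is a compact connected Riemann surface with exactly one point, of total angle $10\pi$, above each cone point.
Near $(x,u)$ there is an orientation-preserving isometric complex coordinate $z$ in which $u=1$, and it is unique up to translation.
Hence $\omega=dz$ is a holomorphic form on $X$.
It has a zero of order $4$ above each cone point and no other zeros.
Each deck transformation multiplies $\omega$ by a sixth root of unity, and we call a complex $1$-form on $X$ \emph{equivariant} if it is always multiplied by the same factor as $\omega$.
Define the Hermitian form
\[h(\alpha,\beta)=\frac{i}{12}\int_X\alpha\wedge\overline\beta.\]
Then $h(\omega,\omega)=A$, and for closed forms, $h$ depends only on their cohomology classes.

The following inequality of isoperimetric type is well known.
It expresses the fact that the area form of Thurston \cite{thurston} has only one positive direction; see also Deligne and Mostow \cite{dm}.
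We include the short proof.

\begin{lemma}\label{isoperimetric}
Every smooth closed equivariant $1$-form $\alpha$ on $X$ satisfies
\[A\cdot h(\alpha,\alpha)\leq|h(\omega,\alpha)|^2.\]
\end{lemma}
\begin{proof}
There are a unique holomorphic form $\alpha_1$ and a unique antiholomorphic form $\alpha_2$ such that $\alpha$ is cohomologous to $\alpha_1+\alpha_2$.
By uniqueness, both are equivariant.
The meromorphic function $\alpha_1/\omega$ is therefore invariant under the deck transformations, so its order above each cone point is a multiple of $6$.
Since this order is at least $-4$, the function has no poles, and $\alpha_1=\lambda\omega$ for a constant $\lambda$.
As $h(\omega,\alpha_2)=0$ and $h(\alpha_2,\alpha_2)\leq0$, we obtain $|h(\omega,\alpha)|=|\lambda|A$ and $h(\alpha,\alpha)\leq|\lambda|^2A$.
\end{proof}

From now on let $G$ be centrally symmetric.
Then $\iota$ acts on $S$ as an isometry without fixed points.
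It has degree $-1$, as does every map of the sphere to itself without fixed points.
The quotient $P=S/\iota$ is a projective plane with six cone points.
A \emph{pseudoline} is a non-contractible simple closed curve in $P$.
Two pseudolines that meet transversally cross an odd number of times.
The preimage of a pseudoline is a simple closed curve in $S$, and $\iota$ interchanges its two sides by the Brouwer fixed point theorem.
By a \emph{class} we mean an isotopy class of smooth pseudolines in the complement of the cone points.

Let $c$ be a smooth pseudoline that avoids the cone points.
Parametrise its preimage $C$ by Euclidean arc length, so that $C(s+\ell)=\iota C(s)$, where $\ell$ is the Euclidean length of $c$.
Since $\iota$ reverses orientation, the signed curvature of $C$ changes sign when $s$ is replaced by $s+\ell$.
It therefore has a unique antiderivative $\varphi$ such that
\begin{equation}\label{odd}
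\varphi(s+\ell)=-\varphi(s).
\end{equation}
The \emph{axis} $a(s)$ of $c$ is the unit tangent vector of $C$ rotated by $-\varphi(s)$.
It is a parallel vector field along $C$, and by \eqref{odd} it is invariant under $\iota$.
The oriented angle from an edge direction to $a(s)$ is constant modulo $\pi/3$, and $\iota$ changes its sign.
Thus this angle is $0$ or $\pi/6$ modulo $\pi/3$.
Following the terminology for nanotubes, we say that the \emph{type} of $c$ is \emph{zigzag} in the first case and \emph{armchair} in the second.
We put $w=a$ if $c$ is zigzag and $w=\frac{2}{\sqrt3}a$ if $c$ is armchair.
By checking the vertices of the unit hexagon, we see that in both cases
\begin{equation}\label{norming}
|\langle w,u\rangle|\leq\|u\|\quad\text{for all vectors }u.
\end{equation}
The axis varies continuously under an isotopy, so the type depends only on the class.

\section{Proofs}\label{section:proofs}
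Suppose that two smooth pseudolines $c_1$ and $c_2$ avoid the cone points and meet in a single transversal crossing.
They then cut $P$ into two discs, containing $k$ and $6-k$ cone points, say.
Define
\[q(c_1,c_2)=\sqrt3\,|w_1|\,|w_2|\sin\frac{k\pi}{6},\]
which does not depend on the choice of disc.
We will need the following values:
\begin{equation}\label{values}
q(c_1,c_2)=\begin{cases}
2&\text{if both are armchair and $k\in\{2,4\}$,}\\
2&\text{if they have different types and $k=3$,}\\
3/2&\text{if both are zigzag and $k\in\{2,4\}$.}
\end{cases}
\end{equation}

\begin{lemma}\label{crossing}
Let $c_1,\dots,c_r$ be classes, any two of which have representatives that meet in a single transversal crossing.
\begin{enumerate}
\item[(a)] Two of the classes have the same type if and only if their number $k$ is even.
\item[(b)] Suppose that in each class the infimum of the hexagonal lengths is at most $D$.
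Then for all $t_1,\dots,t_r\geq0$ with sum $1$,
\[n\sum_{j\neq l}t_jt_l\,q(c_j,c_l)\leq4D^2,\]
where the sum is over ordered pairs.
\end{enumerate}
\end{lemma}
\begin{proof}
Take representatives of $c_1$ and $c_2$ that cross once.
Their preimages meet at $x=C_1(0)=C_2(0)$ and at $\iota x=C_1(\ell_1)=C_2(\ell_2)$.
Orient $C_2$ so that the oriented angle $\theta$ from $C_1'(0)$ to $C_2'(0)$ lies in $(0,\pi)$.
The arcs $C_1[0,\ell_1]$ and $C_2[0,\ell_2]$ bound a digon that lies to the left of $C_1$ and has both angles equal to $\theta$.
Its interior projects bijectively onto one of the two discs in $P$, say the one with $k$ cone points.
By \eqref{odd}, the arc $C_j[0,\ell_j]$ has total turning $-2\varphi_j(0)$, so the Gauss--Bonnet formula gives
\[-2\varphi_1(0)+2\varphi_2(0)+2(\pi-\theta)=2\pi-k\pi/3.\]
It follows that the oriented angle from $a_1(0)$ to $a_2(0)$ is
\begin{equation}\label{angle}
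\theta+\varphi_1(0)-\varphi_2(0)=k\pi/6.
\end{equation}
This proves (a).

To prove (b), we associate a form with each pseudoline.
Let $\eta_j$ be a smooth closed real $1$-form, supported in a thin annulus around $C_j$, such that $\int\beta\wedge\eta_j=\int_{C_j}\beta$ for every closed form $\beta$ on the annulus.
Extend $w_j$ to a parallel field on the annulus.
The annulus lifts to six disjoint annuli in $X$, and on each of them $w_j$ is a constant complex number in the coordinate $z$.
Thus $\alpha_j=w_j\eta_j$ is a closed equivariant form on $X$.
It does not depend on the orientation of $C_j$, since reversing the orientation changes the signs of both factors.
Under an isotopy the six lifts of $C_j$ move by homotopies, while the six constants vary continuously in a finite set.
Hence the cohomology class of $\alpha_j$ depends only on the class $c_j$, and in each of the following calculations we are free to choose the representatives.

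First, $h(\alpha_j,\alpha_j)=0$, because $\eta_j\wedge\eta_j=0$.
Next,
\[h(\omega,\alpha_j)=\frac i2\int_{C_j}\overline{w_j}\,dz=\frac i2\,|w_j|\int_0^{2\ell_j}e^{i\varphi_j(s)}\,ds=\frac i2\int_0^{2\ell_j}\langle w_j,C_j'(s)\rangle\,ds,\]
since the integral of $\sin\varphi_j$ vanishes by \eqref{odd}.
As $C_j$ is twice as long as its image in $P$, we obtain from \eqref{norming} that $|h(\omega,\alpha_j)|\leq D$.

Finally, take the representatives of $c_1$ and $c_2$ used in the proof of (a).
Each crossing contributes $\pm\frac i2w_1\overline{w_2}$ to $h(\alpha_1,\alpha_2)$, where the sign is that of $\det(C_1',C_2')$.
The real part of this contribution is $\pm\frac12\det(w_1,w_2)$.
At $x$ it equals $\frac12|w_1||w_2|\sin(k\pi/6)$ by \eqref{angle}.
At $\iota x$ it is the same, since both determinants change sign.
Therefore, $\operatorname{Re}h(\alpha_1,\alpha_2)=q(c_1,c_2)/\sqrt3$, and similarly for the other pairs.
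Lemma~\ref{isoperimetric} applied to $\alpha=\sum_jt_j\alpha_j$ now gives
\[\frac{\sqrt3}{4}n\cdot\frac1{\sqrt3}\sum_{j\neq l}t_jt_l\,q(c_j,c_l)\leq D^2.\qedhere\]
\end{proof}

We will obtain the classes for Lemma~\ref{crossing} from shortest paths between antipodal points.
Since the hexagonal norm is not strictly convex, we fix $\varepsilon>0$, and let \emph{shortest} refer to the strictly convex norm $\|\cdot\|+\varepsilon|\cdot|$.
A shortest path is then straight away from the cone points.
It has no cone point in its interior, since on one side the angle there would be at most $5\pi/6$, and we could cut the corner.

Suppose that two shortest paths $\gamma$ and $\gamma'$ have distinct common points $x$ and $y$, with $x$ in the interior of $\gamma$.
If we replace the part of $\gamma$ between $x$ and $y$ by the corresponding part of $\gamma'$, we get another shortest path, which has to be straight at $x$.
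Thus the two parts coincide.
We conclude the following.
\begin{itemize}
\item[($*$)] The intersection of two shortest paths is empty or connected, unless they have the same two endpoints and no other common point.
\end{itemize}

Let $\gamma$ be a shortest path between $x$ and $\iota x$.
Then so is $\iota\gamma$, and $\iota\gamma\neq\gamma$, since $\iota$ has no fixed point.
By ($*$), the union $\gamma\cup\iota\gamma$ is a simple closed curve.
We call it a \emph{belt at $x$}.
Its image in $P$ is a pseudoline, which we call a \emph{shortest loop}, with the image of $x$ as its \emph{base point}.
A shortest loop is straight and avoids the cone points, except possibly at its base point.
We make it smooth by an arbitrarily small change near the base point.
If the base point is a cone point, we make the curve avoid it, and we allow it to pass on either side.
The classes obtained in this way are called \emph{short}.

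\begin{lemma}\label{once}
Any two short classes have representatives that meet in a single transversal crossing.
\end{lemma}
\begin{proof}
Let the two classes come from shortest paths $\gamma$ and $\gamma'$.
Suppose first that the two loops have different base points.
Then they have no cone point in common.
Their intersection is the union of the images of $\gamma\cap\gamma'$ and $\gamma\cap\iota\gamma'$, and by ($*$) each of these two sets is empty or connected.
If one of the base points lies on both loops, then it belongs to both images, so the intersection of the loops is connected.
Otherwise, each of the two sets is empty or a transversal crossing, because straight paths that overlap continue to do so until one of them ends.
Since the number of crossings is odd, the intersection of the loops is then a single point.
In both cases the loops coincide, or meet in a point or an arc.
If instead the base points are equal, then by ($*$) the loops coincide or meet only at the base point.

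If the loops meet in a point or an arc, then each of them passes through a small disc around the intersection in one chord, and they are disjoint outside the disc.
The ends of the two chords alternate, again by parity.
The chords can therefore be redrawn to cross exactly once.
If the intersection is a cone point, we can do this with each chord passing on a prescribed side of it, just as two lines through a point of the plane can be translated independently.

If the loops coincide, we take a thin M\"obius band around them.
It has two sections that cross exactly once and pass on prescribed sides of the base point.
\end{proof}

The next lemma is the main topological step.
It is an analogue of the centrepoint theorem for four points.

\begin{lemma}\label{bisect}
Let $Q$ be a set of four cone points of $S$, no two of them antipodal.
Then there is a short class whose preimage has two points of $Q$ on each side.
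\end{lemma}
\begin{proof}
Suppose that there is no such class.
Then a belt that misses $Q$ has at least three points of $Q$ on one side.
A belt that meets $Q$ contains exactly one of its points, and the other three are all on the same side, for otherwise one of the two ways of avoiding this point would bisect $Q$.
Thus every belt has a unique open side containing at least three points of $Q$, which we call its \emph{heavy side}.
For $x\in S$, let $L(x)$ be the intersection of the heavy sides of all belts at $x$.
Note that $x,\iota x\notin L(x)$.

We first show that $L(x)$ is a non-empty open disc.
By ($*$), the shortest paths between $x$ and $\iota x$ have disjoint interiors.
There are only finitely many of them, since any digon bounded by two of them has a cone point in its interior by the Gauss--Bonnet formula.
Let there be $r$ belts at $x$.
As $\iota$ interchanges the sides of a belt, each belt has one half of every other belt on each of its sides.
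Hence the two halves of a belt are opposite in the cyclic order of the $2r$ paths, and there is a homeomorphism from $S$ to the round sphere that takes the belts to $r$ great circles through the poles.
The heavy sides then correspond to open half-planes bounded by $r$ lines through the origin of the equatorial plane.
Any three heavy sides have a point of $Q$ in common.
By Helly's theorem, the intersection of the half-planes is a non-empty open wedge, and $L(x)$ is the corresponding open lune.

Next, the set $\{(x,y):y\in L(x)\}$ is open in $S\times S$.
If not, there is a sequence $(x_m,y_m)\to(x,y)$ with $y\in L(x)$, and for each $m$ a belt $\Gamma_m$ at $x_m$ whose heavy side does not contain $y_m$.
By the Arzel\`a--Ascoli theorem we may assume that $\Gamma_m$ converges uniformly to a belt $\Gamma$ at $x$.
Choose a closed disc in the heavy side of $\Gamma$ that contains three points of $Q$ and a neighbourhood of $y$.
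For large $m$, this disc misses $\Gamma_m$, so it lies in the heavy side of $\Gamma_m$.
It also contains $y_m$, which is a contradiction.

We now construct a continuous map $f\colon S\to S$ with $f(x)\in L(x)$ for all $x$.
This is a standard selection argument (see \cite{uspenskij} for a general theorem).
Call $(F,K)$ a \emph{box} if $F\subseteq S$ is closed, and $K$ is a closed disc contained in $L(x)$ for every $x\in F$.
Let $\mathcal B$ be a finite family of boxes, and let $x\in S$.
Since $L(x)$ is an open disc, there is a closed disc $K'\subset L(x)$ that contains $K$ for all $(F,K)\in\mathcal B$ with $x\in F$.
By the previous paragraph, $x$ has a closed neighbourhood $F'$ such that $(F',K')$ is a box, and we may take $F'$ to miss every $F$ with $(F,K)\in\mathcal B$ and $x\notin F$.
By compactness, we obtain a finite family $\mathcal B'$ of boxes $(F',K')$ such that the interiors of the sets $F'$ cover $S$, and
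\begin{equation}\label{boxes}
K\subseteq K'\quad\text{whenever }(F,K)\in\mathcal B,\ (F',K')\in\mathcal B'\text{ and }F\cap F'\neq\emptyset.
\end{equation}
Starting with the empty family, we repeat this step to get $\mathcal B_0$, $\mathcal B_1$ and $\mathcal B_2$.
Triangulate $S$ so finely that for $j=0,1,2$, each $j$-dimensional simplex $\sigma$ can be assigned a box $(F_\sigma,K_\sigma)\in\mathcal B_j$ with $\sigma\subseteq F_\sigma$.
Define $f$ on the vertices, then on the edges, and then on the triangles, always with $f(\sigma)\subseteq K_\sigma$.
This is possible because $K_\sigma$ is a disc, which by \eqref{boxes} contains the image of the boundary of $\sigma$.

Since $f(x)\neq x$ and $f(x)\neq\iota x$ for all $x$, neither $f$ nor $\iota\circ f$ has a fixed point.
Thus both maps have degree $-1$.
This is impossible, since $\iota$ has degree $-1$ too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surface}]
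Since $|u|\leq\|u\|$, every shortest loop has hexagonal length at most $(1+\varepsilon)D$.
By Lemma~\ref{once}, we may therefore apply Lemma~\ref{crossing} to any short classes, with $(1+\varepsilon)D$ in place of $D$.
It is enough to find short classes $c_j$ and weights $t_j\geq0$ with sum $1$ such that
\begin{equation}\label{goal}
\sum_{j\neq l}t_jt_l\,q(c_j,c_l)=\frac43,
\end{equation}
because then $n\leq3(1+\varepsilon)^2D^2$, and $\varepsilon$ is arbitrary.

A shortest loop based at a cone point gives two short classes, and for these $k\in\{1,5\}$.
By Lemma~\ref{crossing}(a), one of them is armchair.
Denote it by $c_0$, and let $U$ be the set of six cone points on one side of its preimage.
Then $U$ contains one point of each antipodal pair of cone points.
For a short class $c$, let $U(c)$ be the set of points of $U$ on one side of the preimage of $c$.
This set is defined up to taking the complement in $U$, and we take $U(c_0)=\emptyset$.
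Since antipodal points lie on opposite sides of every preimage, the two discs determined by short classes $c$ and $c'$ contain
\[k=|U(c)\symdiff U(c')|\]
and $6-k$ cone points.
In particular, $c$ is armchair if and only if $|U(c)|$ is even.

First suppose that there is a short class $c_1$ with $|U(c_1)|\in\{2,4\}$.
We may assume that $Q=U(c_1)$ has four elements.
Then $c_1$ is armchair and $q(c_0,c_1)=2$ by \eqref{values}.
By Lemma~\ref{bisect}, there is a short class $c_2$ with $|U(c_2)\cap Q|=2$.
If we write $m=|U(c_2)\setminus Q|$, then $m\in\{0,1,2\}$ and
\[|U(c_2)\symdiff U(c_0)|=|U(c_2)\symdiff U(c_1)|=2+m.\]
The class $c_2$ is armchair if $m\in\{0,2\}$, and zigzag if $m=1$.
In both cases \eqref{values} gives $q(c_0,c_2)=q(c_1,c_2)=2$.
Thus \eqref{goal} holds with $t_0=t_1=t_2=1/3$.

Now suppose that no short class $c$ has $|U(c)|\in\{2,4\}$.
Given distinct $u,u'\in U$, apply Lemma~\ref{bisect} to $Q=U\setminus\{u,u'\}$.
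The resulting class $c$ has $2\leq|U(c)|\leq4$.
Hence $|U(c)|=3$, and $U(c)$ contains exactly one of $u$ and $u'$.
It follows that the partitions of $U$ into two triples that come from short classes separate all pairs of points of $U$.
Two partitions cut $U$ into at most four parts, so there are at least three different such partitions.
Let them come from $c_1$, $c_2$ and $c_3$.
These classes are zigzag, and $|U(c_j)\symdiff U(c_l)|\in\{2,4\}$ for $1\leq j<l\leq3$.
By \eqref{values}, we have $q(c_0,c_j)=2$ for $j=1,2,3$, and $q(c_j,c_l)=3/2$ for $1\leq j<l\leq3$.
With $t_0=1/3$ and $t_1=t_2=t_3=2/9$, the left-hand side of \eqref{goal} equals
\[6\cdot\frac13\cdot\frac29\cdot2+6\cdot\Bigl(\frac29\Bigr)^2\cdot\frac32=\frac89+\frac49=\frac43.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Delta$ be the largest distance between a vertex of $G$ and its antipode.
By Lemma~\ref{dual}, Theorem~\ref{surface} applies with $D=(\Delta+3)/2$.
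Hence $n\leq\frac34(\Delta+3)^2$, which is the first statement.

For the second statement, let $t\geq1$ be an integer, and consider the right prism of height $\sqrt3$ over a regular hexagon of side $t$.
Divide the top and the bottom into $6t^2$ unit triangles each.
The lateral surface is a flat cylinder of circumference $6t$, which we divide into two rings of $12t$ unit triangles each, matching the vertices on the top and the bottom.
The twelve corners of the prism have degree $5$ and all other vertices have degree $6$.
The triangulation is invariant under the reflection in the centre of the prism.
Its dual $G$ is therefore a centrally symmetric fullerene graph with $n=12t^2+24t$ vertices.

The triangles are arranged in $2t+2$ rings around the axis of the prism.
The first and the last ring are hexagonal faces of $G$.
In every other ring, each triangle shares an edge either with the previous ring or with the next one, and is adjacent to a triangle of the other kind in its own ring.
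Consequently, every vertex of $G$ lies on a path that uses one triangle from each of the first and last rings and two from each of the others.
Such a path has length $4t+1$.
Suppose that two vertices lie on such paths, $j$ and $l$ steps from the first ring.
A hexagon has diameter $3$, so by going through the first or the last ring, we see that their distance is at most
\[\min\{j+l+3,\ 2(4t+1)-j-l+3\}\leq4t+4=\sqrt{4n/3+16}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{small}]
Again let $\Delta$ be the largest distance between a vertex and its antipode.
The surface of $G$ and its hexagonal norm are defined as before, and Lemma~\ref{dual} still holds.
For a large integer $m$, divide each triangle into $m^2$ triangles and scale by $m$.
All new vertices of the triangulation have degree $6$.
Delete each vertex of degree $3$ or $4$, and add a diagonal to each resulting quadrilateral, choosing the diagonals symmetrically.
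We obtain the dual of a centrally symmetric fullerene graph on $m^2n-O(1)$ vertices.

The surface has changed only in a bounded number of discs of bounded size, so antipodal points can still be joined by paths of hexagonal length at most $m(\Delta+3)/2+O(1)$.
By Theorem~\ref{surface},
\[m^2n-O(1)\leq3\bigl(m(\Delta+3)/2+O(1)\bigr)^2.\]
Dividing by $m^2$ and letting $m\to\infty$, we obtain $n\leq\frac34(\Delta+3)^2$.
\end{proof}

\begin{remark}
Lemma~\ref{isoperimetric} holds for all fullerene graphs, but the rest of the proof uses central symmetry in two essential ways.
It provides a belt through every point, and it forces the integrals $\int_C\overline w\,dz$ to be real, so that \eqref{norming} bounds their absolute values and not just their real parts.
To answer Question~\ref{question} in full along these lines, a substitute for each of these facts would be needed.
\end{remark}

\end{document}
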